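\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\E{\mathbb E}
\newcommand\bP{\mathbb P}
\newcommand\bR{\mathbb R}
\newcommand\bH{\mathbb H}
\newcommand\cS{\mathcal S}
\newcommand\cY{\mathcal Y}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}
\title[Constants in the pathwise BDG inequalities]{Sharp and nearly sharp constants in the pathwise Burkholder-Davis-Gundy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove pathwise Burkholder-Davis-Gundy (BDG) inequalities for Hilbert space valued cadlag semimartingales and any convex function $\Phi$ of finite exponent $p$. For $p\geq4$ we show that the best constant in the bound for the maximum is $p^p$. We also lower the constant in $\E X^*_\infty\leq C\,\E\sqrt{[X]_\infty}$ from $\sqrt{10}$ to $2.304$, show that it cannot go below $2.255$, and prove that the best constant for the one-sided maximum is $\pi/2$.
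\end{abstract}
\maketitle

\section{Introduction}

A martingale inequality is called pathwise if it holds along trajectories, up to a stochastic integral which disappears on taking expectations. Beiglb\"ock and Siorpaes \cite{BS} gave the BDG inequalities this form in discrete time. Siorpaes \cite{Sio} then proved that, for a real cadlag semimartingale $X$ and a Young function $\Phi$ with $p:=\sup_t t\Phi'(t)/\Phi(t)<\infty$, there are integrands $H,G$ such that
\begin{align}\label{old}
\Phi(\sqrt{[X]})\leq b_p\Phi(X^*)+H\cdot X,\qquad
\Phi(X^*)\leq a_p\Phi(\sqrt{[X]})+G\cdot X,
\end{align}
with $a_p=b_p=p(6p)^p$. The extension to $\bR^n$ given there has constants which grow with $n$.

Our main aim is to prove \eqref{old} in Hilbert space with
\[
a_p=p^p\ \text{ if }p\geq4,\qquad a_p=(2.304\,p)^p\ \text{ and }\ b_p=p^2(p+2)^{p/2}\ \text{ for all }p\geq1 .
\]
The constant $p^p$ is optimal, and so is the order $\sqrt p$ of $b_p^{1/p}$. For instance, when $p=4$ the constant $1327104$ becomes $a_4=256$, $b_4=576$.

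For $\Phi(t)=t^p$, $p\geq2$, the sharp inequality in expectation with constant $p^p$ is due to Burkholder \cite{Bu88}. Its proof goes through the terminal value and Doob's inequality, a route which is not available when $\Phi$ is close to linear. That the same constant serves for \emph{all} convex $\Phi$ of exponent $p\geq4$ appears to be new even in expectation. As for $b_p$, the order $\sqrt p$ is classical for powers \cite{Ga}. The value $b_1=\sqrt3$ is Burkholder's sharp constant \cite{Bu02}, whose pathwise form in discrete time was noticed by Wollgast and Zorin-Kranich \cite{WZ}; for continuous martingales see \cite{SS}.

Our second aim concerns the other Davis inequality,
\begin{align}\label{davis}
\E X^*_\infty\leq C\,\E\sqrt{[X]_\infty}\qquad\text{for all martingales }X .
\end{align}
The best value we know of in the literature is Garsia's $C=\sqrt{10}=3.162\ldots$; see \cite[II.2.8]{Ga} and the introduction of \cite{WZ}. Os\c ekowski \cite{Os} showed that the best constant is $2$ if the maximum is replaced by the modulus of the terminal value. The pathwise inequalities of \cite{BS,Sio} have constant $6$. We prove that the best constant in \eqref{davis} satisfies
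\[
2.2556\ldots=\sqrt3+\frac\pi6\ \leq\ C\ \leq\ 2+\frac1{2\sqrt e}=2.3032\ldots,
\]
the upper bound holding pathwise and in Hilbert space. For $\sup_tX_t$ in place of $X^*_\infty$ we find the best constant exactly: it is $\pi/2$. We do not determine the exact value of $C$, nor the best $a_p$ for $p<4$, nor the best $b_p$ for $p>1$.

All upper bounds use Burkholder's method of special functions \cite{Bu88,Bu02}; its link with pathwise inequalities is explained in \cite{BN}. In Section \ref{sec-limit} we fix the notation and pass from one-step inequalities to semimartingales. In Section \ref{sec-davis} we prove the Davis inequalities, and in Section \ref{sec-bdg} the BDG inequalities. Section \ref{sec-opt} contains the lower bounds.

\section{From one step to cadlag semimartingales}\label{sec-limit}

The filtration satisfies the usual conditions, $\bH$ is a real separable Hilbert space, and $X$ is an $\bH$-valued cadlag semimartingale. We write $X_t^*:=\sup_{u\leq t}|X_u|$, $(H\cdot X)_t:=\int_{(0,t]}\ip{H}{dX}$ and $[X]:=|X|^2-2X_-\cdot X$, so that $[X]_0=|X_0|^2$. Inequalities between processes hold a.s.\ for all $t$. We set $\hat x:=x/|x|$ and $\hat0:=0$.

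We use two standard facts, for which see \cite{Me}. First, $[X]-[X]_0$ is the limit, uniformly on compacts in probability (ucp), of the sums of squared increments along the dyadic partitions. Second, there is an increasing adapted cadlag $A\geq0$ such that, for all stopping times $\tau$ and locally bounded predictable $K$,
\begin{align}\label{control}
\E\sup_{t<\tau}|(K\cdot X)_t|^2\leq\E\Big(A_{\tau-}\int_{(0,\tau)}|K|^2dA\Big).
\end{align}

Let $\cS:=\{(x,s,m)\in\bH\times(0,\infty)^2:|x|\leq m\}$. Given a point of $\cS$ and $d\in\bH$, we always write
\[
x':=x+d,\qquad s':=\sqrt{s^2+|d|^2},\qquad m':=m\vee|x'| .
\]

\begin{lemma}\label{transfer}
Let $L:[0,\infty)^2\to\bR$ be continuous with $L(0,0)=0$, let $U:\cS\to\bR$, and let $h:\cS\to\bH$ be Borel and bounded on bounded sets. Assume that
\begin{align}
U(x,s,m)&\geq L(s,m),\tag{A}\label{A}\\
U(x,|x|,|x|)&\leq0\quad\text{for }x\neq0,\tag{B}\label{B}\\
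U(x',s',m')&\leq U(x,s,m)+\ip{h(x,s,m)}d.\tag{C}\label{C}
\end{align}
Then $L(\sqrt{[X]},X^*)\leq H\cdot X$ for a locally bounded predictable $H$ with values in the closed convex hull of $h(\cS)\cup\{0\}$. Moreover $H_t=0$ if $X^*_{t-}=0$; otherwise $H_t$ is the limit of $h$ at $(X_{t-},\sqrt{[X]_{t-}},X^*_{t-})$ whenever this limit exists.
\end{lemma}

\begin{proof}
Set $h(0):=0$. For a sequence $(x_i)_{i\geq0}$ let $s_i^2:=|x_0|^2+\sum_{j<i}|x_{j+1}-x_j|^2$, $m_i:=\max_{j\leq i}|x_j|$ and $z_i:=(x_i,s_i,m_i)$. Using \eqref{B} at the first nonzero $x_i$, then \eqref{C} and \eqref{A}, we get
\[
L(s_n,m_n)\leq\sum_{i<n}\ip{h(z_i)}{x_{i+1}-x_i}.
\]
Apply this to $x_i=X_{t\wedge i2^{-n}}$. We obtain $L(S^n_t,M^n_t)\leq(H^n\cdot X)_t$, where $S^n,M^n$ are the discrete square function and maximum, and $H^n$ equals $h(X,S^n,M^n)_{i2^{-n}}$ on $(i2^{-n},(i+1)2^{-n}]$. Along a subsequence, a.s.\ $S^n\to\sqrt{[X]}$ locally uniformly. Then, for all $t$, $M^n_t\to X^*_t$ and the argument of $h$ in $H^n_t$ tends to $(X_{t-},\sqrt{[X]_{t-}},X^*_{t-})$.

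The process $B_t:=\sup_n\sup_{u\leq t}|H^n_u|$ is finite, adapted, increasing and left continuous. The sequence $H^n/(1+B)$ is bounded in $L^2$ of the finite measure $e^{-A_t}dA_t\,d\bP$ on the predictable sets. By Mazur's lemma there are convex combinations $\tilde H^n$ of $H^n,H^{n+1},\dots$ which converge a.e.\ for this measure. Let $H$ be their pointwise limit where it exists, and $0$ elsewhere. By \eqref{control} and localization $\tilde H^n\cdot X\to H\cdot X$ in ucp, so a.s.\ locally uniformly along a subsequence. Hence
\[
L(\sqrt{[X]_t},X_t^*)\leq\liminf_n(H^n\cdot X)_t\leq\liminf_n(\tilde H^n\cdot X)_t\leq(H\cdot X)_t .
\]
The other properties of $H$ follow from the construction.
\end{proof}

If $\bH=\bR$, the same proof applies to $\sup_{u\leq t}X_u^+$ in place of $X_t^*$. One takes $\cS=\{s>0,\ m\geq x^+\}$ and $m'=m\vee x'$, and \eqref{B} becomes $U(x,|x|,x^+)\leq0$.

Every $h$ below is explicit. Thus our integrands are explicit in discrete time, and in continuous time they are given by the same formulas away from the discontinuities of $h$.

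\section{Pathwise Davis inequalities}\label{sec-davis}

From now on $C_0:=2+1/(2\sqrt e)$.

\begin{theorem}\label{Davis}
There is a predictable $G$ with $|G|\leq1$ such that
\begin{align}\label{two}
X^*\leq C_0\sqrt{[X]}+G\cdot X .
\end{align}
If $\bH=\bR$, there is a predictable $K$ with values in $[0,1]$ such that
\begin{align}\label{one}
\sup_{u\leq\cdot}X_u^+\leq\frac\pi2\sqrt{[X]}+K\cdot X .
\end{align}
\end{theorem}

We begin with the shorter proof.

\begin{proof}[Proof of \eqref{one}]
For $y\geq0$ let $V(y,s):=-s\cos(y/s)$ if $y\leq\pi s/2$, and $V(y,s):=y-\pi s/2$ otherwise. This function decreases in $s$ and is at least $y-\pi s/2$. Take $U:=x+V(m-x,s)$, $h:=1-V_y(m-x,s)$ and $L:=m-\pi s/2$. Then \eqref{A} and \eqref{B} hold, and by homogeneity \eqref{C} reduces to
\begin{align}\label{V}
V\big((y-d)^+,\sqrt{1+d^2}\big)\leq V(y,1)-V_y(y,1)d .
\end{align}

Let $y\leq\pi/2$ and write $d=-\tan\theta$ with $|\theta|<\pi/2$. Then \eqref{V} says that $V(r,1)\leq-\cos(y+\theta)$, where
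\[
r:=(y\cos\theta+\sin\theta)^+\leq(y+\theta)^+ .
\]
This is clear if $y+\theta\leq\pi/2$, and also if $r\leq\pi/2<y+\theta$. In the remaining case $\alpha:=\pi/2-y\in[0,\theta)$, and
\begin{align*}
V(r,1)&=\sin\theta-\alpha\cos\theta-\tfrac\pi2(1-\cos\theta)\\
&\leq\sin\theta-\sin\alpha\cos\theta-(1-\cos\alpha)\leq\sin(\theta-\alpha)=-\cos(y+\theta).
\end{align*}

If $y>\pi/2$, the right side of \eqref{V} is $w-\pi/2$, where $w:=y-d$. For $w\geq\pi/2$ use that $V$ decreases in $s$. For $w<\pi/2$ use this fact together with \eqref{V} for the shorter jump from $\pi/2$ to $w$.
\end{proof}

For \eqref{two} we need the following function of $r\in\bR$, $s>0$:
\[
F(r,s):=\begin{cases}-s\exp\big(\frac12(1-r^2/s^2)\big)&\text{if }|r|\leq s,\\ |r|-2s&\text{if }|r|\geq s.\end{cases}
\]
It is a special function for Os\c ekowski's inequality with constant $2$ mentioned above.\footnote{The number $-F(0,1)=\sqrt e$ is also Cox's weak type constant for the square function \cite{Cox}.} It is $C^1$ and homogeneous of degree one, and with $\rho:=1\wedge(|r|/s)$ we have
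\begin{align}\label{dF}
|F_r|=\rho\,e^{(1-\rho^2)/2},\qquad -F_s=(1+\rho^2)e^{(1-\rho^2)/2},\qquad 0\leq F_{rr}\leq\sqrt e/s .
\end{align}
The first two expressions increase with $\rho$. In particular $|F_r|\leq1$, and $F$ is a decreasing convex function of $s^2$. Also $|r|-2s\leq F\leq|r|-\sqrt e\,s$.

\begin{lemma}\label{F}
For $r,d\in\bR$ we have $F(r+d,\sqrt{s^2+d^2})\leq F(r,s)+F_r(r,s)d$.
\end{lemma}

\begin{proof}
We may take $s=1$ and $r\geq0$. The case $r>1$ follows from the case $r=1$ as at the end of the previous proof. So let $r\leq1$ and $E:=e^{(1-r^2)/2}$. The right side is $-E(1-rd)=-s'Ev$, where $v:=(1-rd)/s'$.

Since $(r+d)^2/s'^2=1+r^2-v^2$, for $|r+d|\leq s'$ the left side is $-s'Ee^{(v^2-1)/2}\leq-s'Ev$. For $|r+d|>s'$ we use the Cauchy-Schwarz inequality:
\[
\pm(r+d)+E(1-rd)\leq s'\sqrt{(1+r^2)(1+E^2)}\leq2s'.
\]
The last step holds because $e^u\leq(2+u)/(2-u)$ for $u=1-r^2\in[0,1]$.
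\end{proof}

\begin{proof}[Proof of \eqref{two}]
\textbf{Step 1: the special function.}
Let $s_*:=1/(C_0-\sqrt e)$, so that $s_*^{-2}\in(0.428,1)$. For $s<s_*$ put
\[
\xi:=F_r(1,s),\qquad\kappa:=\sqrt e/s,\qquad k:=1-\xi/\kappa\in[0,1),
\]
and define
\[
W(r,s):=F(1,s)-\frac{\xi^2}{2\kappa}+\frac\kappa2\big((|r|-k)^+\big)^2\qquad\text{for }|r|\leq1,\ s<s_* .
\]
Set $W:=F$ elsewhere. By \eqref{dF}, $W(\cdot,s)$ is $C^1$, its derivative is $\sqrt e/s$-Lipschitz and bounded by $1$, and $W\geq F$. We take $L:=m-C_0s$ and
\[
U_0(x,s,m):=mW(|x|/m,s/m),\qquad h_0(x,s,m):=W_r(|x|/m,s/m)\,\hat x .
\]

By homogeneity assume $m=1$. For $s<s_*$ we have $W\geq1-2s-s/(2\sqrt e)$, and for $s\geq s_*$ we have $W\geq-\sqrt e\,s\geq1-C_0s$. This gives \eqref{A}, and $F(1,1)=-1$ gives \eqref{B}. Since $U_0(x',s',m')=W(|x'|,s')$, it remains to show that
\begin{align}\label{goal}
W(|x'|,s')\leq\ell:=W(r,s)+W_r(r,s)\ip{\hat x}d,\qquad r:=|x|\leq1 .
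\end{align}

\textbf{Step 2: reduction to the real line.}
Let $c:=1.82$. We claim that
\begin{align}\label{decay}
W(z,s')\leq W(z,s)-c(s'-s)\qquad\text{if }|z|\leq1,\ s\leq s'<s_* .
\end{align}
Indeed $W(z,s)$ is the minimum over $y\in[0,1-|z|]$ of $F(1,s)-\xi(s)y+\sqrt e\,y^2/(2s)$. The $s$-derivative of this expression is at most $F_s(1,s)+(s\xi'(s))^2/(2\sqrt e)$, which equals $-2$ if $s\leq1$. If $u:=s^{-2}\in(0.428,1)$, it equals
\[
-(1+u)e^{(1-u)/2}+\frac{u(1-u)^2e^{1-u}}{2\sqrt e}\leq-1.428\,e^{0.286}+\frac4{27}\,\frac{e^{0.572}}{2\sqrt e}<-1.9+0.08 .
\]
This proves \eqref{decay}. Hence \eqref{goal} follows from the two inequalities
\begin{align}
F(|x'|,s')&\leq\ell&&\text{for all }d,\label{alpha}\\
W(|x'|,s)-c(s'-s)&\leq\ell&&\text{if }|x'|\leq1,\ s<s_* .\label{beta}
\end{align}
For fixed $x$ and $|x'|$, the left sides are convex in $|d|^2$, while $\ell$ is affine in $|d|^2$ because $2\ip xd=|x'|^2-|x|^2-|d|^2$. It is therefore enough to consider the extreme values of $|d|$, for which $x$ and $x'$ are collinear. So assume $x=r\in[0,1]$ and $x'=z\in\bR$.

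\textbf{Step 3: proof of \eqref{alpha}.}
If $s\geq s_*$ or $r=1$, this is Lemma \ref{F}. Let $s<s_*$ and first $r\leq k$, so that $\ell=W(r,s)$ and $W_r(r,s)=0$. Put $\gamma:=F_r(z,s')$ and $\eta:=-F_s(z,s')$. By homogeneity and convexity, $F(z,s')=\gamma z-\eta s'$ and $F(v,s)\geq\gamma v-\eta s$ for all $v$. Thus
\[
\ell+\frac{\gamma^2}{2\kappa}\geq W\Big(r+\frac\gamma\kappa,s\Big)\geq\gamma r+\frac{\gamma^2}\kappa-\eta s .
\]
By \eqref{dF}, $\eta^2-\gamma^2=(1+\rho^2+\rho^4)e^{1-\rho^2}\geq e$, and so $\eta-\sqrt{\eta^2-\gamma^2}\leq\gamma^2/(2\sqrt e)$. It follows that
\[
\ell\geq\gamma r-s\sqrt{\eta^2-\gamma^2}\geq\gamma(r+d)-\eta s'=F(z,s').
\]

Now fix $z$ and let $r$ vary in $[k,1]$. Then $\ell$ is a constant minus $\kappa(z-r)^2/2$, so $\ell-F(z,s')$ is concave in $(z-r)^2$. Its minimum is attained at $r=k$, $r=1$ or $r=z$. The first two cases are done, and the third is $W\geq F$.

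\textbf{Step 4: proof of \eqref{beta}.}
Let $\delta:=|z-r|$. We must bound $D:=W(z,s)-\ell$ by $R(\delta):=c(\sqrt{s^2+\delta^2}-s)$.

If $r\leq k$ or $z\geq-k$, then $W_r$ varies by at most $1$ between $r$ and $z$. With $j:=1\wedge\kappa\delta$ we get
\[
D\leq\int_0^\delta(1\wedge\kappa v)\,dv=j\delta-\frac{j^2s}{2\sqrt e}\leq R(\delta).
\]
The last step is the Cauchy-Schwarz inequality: since $c\geq\sqrt e+1/(4\sqrt e)=1.800\ldots$, we have $j^2+(c-j^2/(2\sqrt e))^2\leq c^2$.

If $r>k$ and $z<-k$, then $\delta\in[2k,2]$ and
\[
D=\tfrac\kappa2(\delta-2k)^2+2k\kappa(r-k)\leq\bar D(\delta):=\tfrac\kappa2(\delta-2k)^2+2k\kappa\min(\delta-2k,1-k).
\]
As functions of $\delta^2$, $R$ is concave, and $\bar D$ is convex on each of the ranges $\delta\in[2k,1+k]$ and $\delta\in[1+k,2]$. So we need only compare them at three points. We have $\bar D(2k)=0$, and $\bar D(1+k)$ is the value of $D$ for $r=1$, $z=-k$, which was treated above.

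Finally $\bar D(2)=2\xi$, and $2\xi\leq R(2)$ is equivalent to $\xi^2+cs\xi\leq c^2=3.3124$. This is clear for $s\leq1$. For $u=s^{-2}\in(0.428,1)$ the left side is $ue^{1-u}+ce^{(1-u)/2}$. It decreases in $u$, since $(1-u)e^{(1-u)/2}<0.77<c/2$, and it is less than $3.19$ at $u=0.428$.
\end{proof}

\section{Pathwise BDG inequalities}\label{sec-bdg}

For $p\geq1$ let $\cY_p$ be the set of convex $\Phi:[0,\infty)\to[0,\infty)$ which vanish exactly at $0$ and whose right derivative $\phi$ satisfies $t\phi(t)\leq p\Phi(t)$. It contains the functions of exponent $p$ considered in \cite{Sio}, and also $\Phi(t)=t$. For $\Phi\in\cY_p$,
\begin{align}\label{growth}
z\Phi(t)\leq\Phi(zt)\leq z^p\Phi(t)\qquad\text{for }z\geq1 .
\end{align}

\begin{theorem}\label{BDG}
Let $p\geq1$ and $\Phi\in\cY_p$. There are locally bounded predictable $H,G$ such that
\begin{align}
\Phi(\sqrt{[X]})&\leq p^2\,\Phi(\sqrt{p+2}\,X^*)+H\cdot X,\label{lower}\\
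\Phi(X^*)&\leq\Phi(C_0\,p\sqrt{[X]})+G\cdot X.\label{upper}
\end{align}
If $p\geq4$, or if $p\geq2$ and $\Phi(t)/t^2$ is nondecreasing, there is a locally bounded predictable $K$ such that
\begin{align}\label{sharp}
\Phi(X^*)\leq p^p\,\Phi(\sqrt{[X]})+K\cdot X .
\end{align}
\end{theorem}

By \eqref{growth} this gives the constants announced in the introduction. When $\Phi(t)/t^2$ is nondecreasing, the proof shows that one can take
\begin{align}\label{K}
K=p^2\,\frac{\Phi(X^*_-)}{(X^*_-)^2}\,\big(p|X_-|-(p-1)X^*_-\big)^+\hat X_- ,
\end{align}
with $K=0$ where $X^*_-=0$.

\begin{corollary}\label{cor}
If $X$ is a local martingale, the inequalities of Theorems \ref{Davis} and \ref{BDG} hold in expectation at $t=\infty$ with the integrals removed. In particular
\[
\E\Phi(X^*_\infty)\leq p^p\,\E\Phi(\sqrt{[X]_\infty})\qquad\text{for all }p\geq4,\ \Phi\in\cY_p .
\]
\end{corollary}

\begin{proof}
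The integrals are local martingales starting at $0$. Stop at bounded localizing times, take expectations, and use monotone convergence.
\end{proof}

The special function for \eqref{sharp} is assembled from two pieces of the following form. The case $\beta=2$, $k=q=0$ goes back to \cite{Os}.

\begin{lemma}\label{conic}
Let $k,q\geq0$, $\beta>1$, $\zeta:=(|x|-k)^+$ and $Q:=\beta s^2+q-\zeta^2$. Define $\zeta',Q'$ in the same way from $x',s'$. Then $\zeta'\leq|\zeta\hat x+d|$. If $Q>0$ and $\zeta^2\leq(\beta-1)Q$, then $Q'\geq0$ and
\[
-\sqrt{Q'}\leq-\sqrt Q+\zeta\ip{\hat x}d/\sqrt Q .
\]
\end{lemma}

\begin{proof}
The point $x-\zeta\hat x$ lies in the ball of radius $k$, and $\zeta'$ is the distance of $x'$ from this ball. This gives the first claim. Hence
\[
Q'\geq Q-2\zeta\ip{\hat x}d+(\beta-1)|d|^2\geq\big(\sqrt Q-\zeta\ip{\hat x}d/\sqrt Q\big)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{BDG}]
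In each case we check the assumptions of Lemma \ref{transfer}. Each $h$ is bounded on bounded sets because $\Phi(t)/t$ and $\phi(t)$ are nondecreasing. We normalize freely, using that $\cY_p$ is invariant under $\Phi\mapsto c_1\Phi(c_2\,\cdot)$. Steps 1 to 5 prove \eqref{sharp} for $p\geq4$.

\textbf{Step 1: the special function.}
Let $a:=p\sqrt{3/5}$, let $b\in(0,1)$ solve $b+1/b=a$, and put $\beta:=1+b^2=ab$. Since $a>3.09$, we have $b<0.37$, $\beta<5/4$ and $\beta^3<3/2$. Set
\[
J_k(r,s):=k-\frac1b\sqrt{\beta s^2-((r-k)^+)^2}.
\]
Where it is defined, $J_k(r,s)$ decreases in $k$ for $k\leq r-bs$ and increases for $k\geq r-bs$. For $|x|\leq1$ define
\begin{align*}
u_1(x,s)&:=3-\sqrt{6+3p^2s^2-2((p|x|-p+1)^+)^2},\\
u_2(x,s)&:=\tfrac52J_{k(s)}(|x|,s),\qquad k(s):=(1-bs)^+ .
\end{align*}
On the unit sphere these equal
\[
g_1(s)=3-\sqrt{4+5a^2s^2},\qquad
g_2(s)=\begin{cases}\frac52(1-as)&\text{if }s\leq1/b,\\[2pt]-\frac5{2b}\sqrt{\beta s^2-1}&\text{if }s\geq1/b.\end{cases}
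\]
Both $g_1$ and $g_2$ decrease and vanish at $1/a$. Let $u:=u_1$ for $s<1/a$, and $u:=u_1\wedge u_2$ for $s\geq1/a$. Put $i=1$ where $u=u_1$ and $i=2$ elsewhere. We take $L:=\Phi(m)-p^p\Phi(s)$ and
\[
U:=p\,\Phi(m)\,u\Big(\frac xm,\frac sm\Big),\qquad h:=p\,\frac{\Phi(m)}m\,\nabla_xu_i\Big(\frac xm,\frac sm\Big).
\]
Since $1>1/a$, \eqref{B} holds. To check \eqref{A} and \eqref{C} we assume $m=1=\Phi(1)$.

\textbf{Step 2: $U$ satisfies \eqref{A}.}
Let $t:=ps$. By \eqref{growth}, $p^p\Phi(s)\geq\theta(t):=\min(t^p,p^{p-1}t)$, so it suffices to show $pu\geq1-\theta(t)$. We have
\[
pu_1\geq p\big(3-\sqrt{6+3t^2}\big)\geq\tfrac p2(1-t^2)\geq1-t^p .
\]
This deals with $u_1$ for $t\leq p$. For $t\geq p$, note that $p\sqrt{6+3t^2}$ has slope at most $\sqrt3p\leq p^{p-1}$.

The function $u_2$ is used only for $t\geq t_1:=\sqrt{5/3}$. Since $\sqrt\beta\leq1+b^2/2$,
\[
pu_2\geq\tfrac52p\,(1-as-bs/2)\geq\tfrac52p\,(1-t/t_1)-t/2 .
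\]
At $t_1$ the right side is $-t_1/2>1-25/9\geq1-\theta(t_1)$. Its slope has modulus less than $2.1p$, whereas $\theta'\geq pt_1^3>2.1p$ a.e.\ on $(t_1,\infty)$.

\textbf{Step 3: reduction of \eqref{C} to jumps out of the ball.}
Let $\ell_j:=u_j(x,s)+\ip{\nabla_xu_j(x,s)}d$ and $z:=|x'|$. Apply Lemma \ref{conic} with $(\beta,k,q)$ equal to $(3/2,1-1/p,3/p^2)$ and to $(\beta,k(s),0)$. Its hypothesis holds, since $\zeta\leq1/p$ and $\zeta\leq bs$ respectively. We get
\begin{align}\label{ell}
\ell_1\geq3-\sqrt{6+3p^2s'^2-2((pz-p+1)^+)^2},\qquad\ell_2\geq\tfrac52J_{k(s)}(z,s').
\end{align}
If $z\leq1$, this gives $\ell_j\geq u_j(x',s')$; for $j=2$ we use that $k(s)\geq k(s')\geq z-bs'$. As $i=2$ forces $s'\geq s\geq1/a$, \eqref{C} follows.

Let now $z>1$, and put $\Delta:=z-1$ and $\sigma:=s'/z$. Note that $s'^2\geq s^2+\Delta^2$. By \eqref{growth} it suffices to prove
\begin{align}\label{out}
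\ell_i\geq z^pg_1(\sigma)\quad\text{if }\sigma<1/a,\qquad\qquad\ell_i\geq zg_2(\sigma)\quad\text{if }\sigma\geq1/a .
\end{align}

\textbf{Step 4: proof of \eqref{out} for $i=1$.}
For $v\in[1,z]$ let
\[
\delta:=p(v-1),\qquad\rho(v):=\sqrt{4+3p^2\sigma^2v^2-4\delta-2\delta^2},\qquad w(v):=3-\rho(v).
\]
We have $\sigma v>v-1$, since this holds at both endpoints. Hence $\rho>|2-\delta|$. Differentiating gives
\[
\rho\,(vw'-pw)=(p-1)(\rho-2)^2+(p-4)(\rho-2)+2(p-1)\delta .
\]
This is nonnegative because $p\geq4$ and $\rho-2\geq-\delta$. So $v^{-p}w(v)$ is nondecreasing, and $\ell_1\geq w(z)\geq z^pw(1)=z^pg_1(\sigma)$.

Now let $\sigma\geq1/a$, $\nu:=-g_2(\sigma)\geq0$ and $B:=5a^2\sigma^2-\nu^2$. We need $\rho(z)\leq3+z\nu$. Using $p\Delta\geq4\Delta$ we find
\[
(3+z\nu)^2-\rho(z)^2\geq(5+6\nu-B)+(16+6\nu-2B)\Delta+(32-B)\Delta^2 .
\]
For $\sigma\leq1/b$ we have $B=5+4\nu-\nu^2/5$, so the three coefficients are
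\[
2\nu+\tfrac15\nu^2,\qquad6-2\nu+\tfrac25\nu^2,\qquad27-4\nu+\tfrac15\nu^2,
\]
all of which are nonnegative. For $\sigma\geq1/b$, $\nu$ increases with $\sigma$ and $B=\beta b^{-2}(5\beta-\frac{25}4)\sigma^2+\frac{25}4b^{-2}$ decreases. So the coefficients stay nonnegative.

\textbf{Step 5: proof of \eqref{out} for $i=2$.}
Minimizing over $k\geq0$ in \eqref{ell} gives $\ell_2\geq\frac52J_{(z-bs')^+}(z,s')=zg_2(\sigma)$. It remains to treat the case $1\leq as\leq as'<z$. Then $1+a^2\Delta^2<(1+\Delta)^2$, so
\[
\delta:=p\Delta<\frac{10p}{3p^2-5}<0.95,
\]
and in particular $k:=k(s)=1-bs>0$. Put $\zeta':=z-k$ and $\Lambda:=as'-\zeta'$. We have $\Lambda<k<1$, and $\Lambda>0$ because $\zeta'^2\leq\beta s'^2$ by Lemma \ref{conic}. Moreover $s'-s\leq\Delta/a$, and so
\[
\frac{\beta s'^2-\zeta'^2}{b^2}=\Lambda^2-\frac\beta{b^2}(\zeta'-bs')^2,\qquad\zeta'-bs'=\Delta-b(s'-s)\geq\frac\Delta\beta .
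\]
Since $\sqrt{\Lambda^2-y}\leq\Lambda-y/2$ for $0\leq y\leq\Lambda^2$, we obtain
\[
J_k(z,s')\geq k-\Lambda+\frac{a^2\Delta^2}{2\beta^3}\geq z-as'+\frac{a^2\Delta^2}3\geq(z-as')\Big(1+\frac45\delta\Big).
\]
In the last step we used $0<z-as'\leq\Delta$ and $a^2\Delta/3=p\delta/5$. On the other hand $g_1$ is concave, so $g_1(\sigma)\leq\frac53(1-a\sigma)$ and $z^pg_1(\sigma)\leq\frac53e^\delta(z-as')$. We are left with $e^\delta\leq\frac32+\frac65\delta$. This holds at $0$ and at $0.95$, hence in between.

\textbf{Step 6: proof of \eqref{sharp} when $\Phi(t)/t^2$ is nondecreasing.}
Define $U,h$ as in Step 1, but from the single function
\[
u(x,s):=\tfrac12\big(1+((p|x|-p+1)^+)^2-p^2s^2\big).
\]
Its value on the unit sphere is $g(s)=1-p^2s^2/2$, so \eqref{B} holds. Again let $m=1=\Phi(1)$. We have $pu\geq\frac p2(1-p^2s^2)$, which is at least $1-p^ps^p$ and, as $p^3\leq2p^p$, at least $1-p^ps^2$. Since $\Phi(s)\geq\min(s^p,s^2)$, we get \eqref{A}.

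The first claim of Lemma \ref{conic} gives $u(x',s')\leq u(x,s)+\ip{\nabla_xu(x,s)}d$ for all $d$. So for \eqref{C} we need only $w(z)\geq\max(z^2g(\sigma),z^pg(\sigma))$ for $z>1$, where $\sigma,\delta$ are as in Step 4 and now
\[
w(v):=1+\delta+\tfrac12\delta^2-\tfrac12p^2\sigma^2v^2 .
\]
The first bound holds because $v^2\leq(1+\delta/2)^2$. The second holds because $w(1)=g(\sigma)$ and $vw'-pw=\delta+(\frac p2-1)(p^2\sigma^2v^2-\delta^2)\geq0$. Here $h$ is continuous and does not depend on $s$, which gives \eqref{K}.

\textbf{Step 7: proof of \eqref{upper}.}
This is a one-step form of the argument of Garsia \cite{Ga} which also underlies \cite{BS,Sio}. With $U_0,h_0$ from Section \ref{sec-davis}, let
\[
U:=p\big(\Phi(m)+\phi(m)(U_0-m)\big),\qquad h:=p\,\phi(m)h_0 .
\]
Then \eqref{B} holds since $\Phi(m)\leq m\phi(m)$. By convexity,
\[
U\geq p\Phi(m)-pC_0s\phi(m)\geq\phi(m)(m-pC_0s)\geq\Phi(m)-\Phi(pC_0s),
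\]
which is \eqref{A}. Write $U_0':=U_0(x',s',m')$. If $m'>m$, then $U_0'=F(m',s')\leq m'-s'\leq m$. Hence in all cases
\[
\Phi(m')+\phi(m')(U_0'-m')\leq\Phi(m)+\phi(m')(U_0'-m)\leq\Phi(m)+\phi(m)(U_0'-m),
\]
and \eqref{C} for $U$ follows from \eqref{C} for $U_0$.

\textbf{Step 8: proof of \eqref{lower}.}
We adapt Burkholder's function from \cite{Bu02}. Let $q:=p\vee2$ and $c:=\sqrt{q+1}\leq\sqrt{p+2}$. Put $\mu:=m$, $\gamma:=p/6$ if $p\leq2$, and $\mu:=m\vee(s/c)$, $\gamma:=p/2$ if $p>2$. Take $L:=\Phi(s)-p^2\Phi(cm)$ and
\[
U:=\gamma\,\frac{\Phi(c\mu)}{\mu^2}\,(s^2-|x|^2-q\mu^2),\qquad h:=-2\gamma\,\frac{\Phi(c\mu)}{\mu^2}\,x .
\]
Clearly \eqref{B} holds. Assume $\mu=1=\Phi(c)$.

If $p\leq2$ and $v:=s/c$, then $U\geq\frac p2(v^2-1)\geq\max(v,v^p)-p\geq L$. If $p>2$, then $\Phi(s)\leq1$, and $s=c$ or $m=1$. In the first case $U\geq\frac p2(1-m^2)\geq1-m^p\geq L$. In the second, $U\geq-\frac p2(p+1)\geq1-p^2\geq L$. This proves \eqref{A}.

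Let $z\geq1$ be the value of $\mu$ after the jump, and $N:=s'^2-|x'|^2=s^2+|x|^2-2\ip x{x'}$. Then \eqref{C} reads
\[
\Phi(cz)z^{-2}(N-qz^2)\leq N-q,
\]
and we may assume $z>1$. If $N\leq qz^2$, the left side is at most $N/z-qz$, which is at most $N-q$ because $N\geq-2z\geq-qz$. If $N>qz^2$, it is at most $z^{p-2}(N-qz^2)$, which settles the case $p\leq2$.

For $p>2$ put $n:=N-p$, $\varepsilon:=z^2-1$ and $v:=p\varepsilon/n\in(0,1)$. We need $z^{p-2}(1-v)\leq1$. Since $-\log(1-v)\geq\max(v,2v^2)$, it suffices that $(p-2)\varepsilon/2\leq\max(v,2v^2)$. This is clear if $n\leq2$. If $n>2$, then $N\leq c^2+1+2|x'|$ gives $|x'|\geq n/2-1$, and $s'^2\leq c^2z^2$ gives
\[
(p+1)\varepsilon\geq n-1+|x'|^2\geq n^2/4 .
\]
Therefore $2v^2\geq p^2\varepsilon/(2p+2)\geq(p-2)\varepsilon/2$.
\end{proof}

\section{Optimality of the constants}\label{sec-opt}

As in Corollary \ref{cor}, a pathwise inequality implies the corresponding one in expectation. So it is enough to bound the constants in the latter from below.

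\begin{theorem}\label{opt}
In each item assume that the inequality holds for all bounded real martingales in discrete time.
\begin{enumerate}
\item If $p>1$ and $\E(X^*_\infty)^p\leq C\,\E[X]_\infty^{p/2}$, then $C\geq p^p$.
\item If $p\geq1$ and $\E[X]_\infty^{p/2}\leq C\,\E(X^*_\infty)^p$, then $C\geq(p/8)^{p/2}$.
\item If $\E\sup_nX_n^+\leq C\,\E\sqrt{[X]_\infty}$, then $C\geq\pi/2$.
\item If $\E X^*_\infty\leq C\,\E\sqrt{[X]_\infty}$, then $C\geq\sqrt3+\pi/6$.
\end{enumerate}
\end{theorem}

Item (1) is due to Burkholder \cite{Bu88} and (2) is standard; their proofs are short, so we include them.

\begin{proof}
(1) Fix $\theta\in(1/p,1)$ and $\varepsilon>0$, and let $X_0=1$. At each step multiply by $1+\varepsilon$ with probability $\theta/(\theta+\varepsilon)$; otherwise multiply by $1-\theta$ and stop. Then $[X]_n\leq1+(\varepsilon+\theta^2)(X_n^*)^2$. Also $\|X_n^*\|_p\to\infty$, because $(1+\varepsilon)^p>1+\varepsilon/\theta$. Hence $C^{1/p}\sqrt{\varepsilon+\theta^2}\geq1$. Let $\varepsilon\to0$ and $\theta\to1/p$.

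(2) Stop the simple random walk on hitting $\pm2$. Then $X^*_\infty=2$ and $\bP([X]_\infty\geq2n)=2^{1-n}$. Take $n=\lceil p/2\rceil$.

(3) For $y,s\geq0$ let
\[
V(y,s):=\sup_Y\E\Big(y\vee\max_nY_n-C\sqrt{s^2+[Y]_\infty}\Big),
\]
where $Y$ ranges over martingales with $Y_0=0$, finitely many steps and finitely many values. By assumption $y-Cs\leq V\leq y$. The function $V$ is homogeneous of degree one and Lipschitz, and it is convex and nondecreasing in $y$. Conditioning on a first step $d$ of mean zero with finitely many values gives
\[
V(y,1)\geq\E V\big((y-d)^+,\sqrt{1+d^2}\big).
\]
Put $v:=V(\cdot,1)$ and $a:=-v(0)$. Let $d$ take the two values $D>0$ and $-\varepsilon$, and let $\varepsilon\downarrow0$. With $v'$ the right derivative, we get
\[
Dv'(y)-v(y)\leq a\sqrt{1+D^2}\qquad\text{for all }D>0 .
\]
Letting $D\to\infty$ gives $v'\leq a$, so $a\geq1$ because $v\geq y-C$. Where $v<0$, optimizing in $D$ gives $v'\leq\sqrt{a^2-v^2}$. Thus $\arccos(-v/a)$ grows at rate at most $1$ while $-a<v<0$, and $v(y)\leq-a\cos y$ on $[0,\pi/2]$. We conclude that
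\begin{align}\label{cos}
C\geq y+a\cos y\qquad\text{for }0\leq y\leq\pi/2 .
\end{align}
Take $y=\pi/2$.

(4) The assumption implies that of (3), so \eqref{cos} holds. Taking $y=\pi/6$, we see that it suffices to prove $a\geq2$.

Fix $Y$ as above, an integer $n\geq1$ and $D>0$. Start from $0$ and make up to $n$ steps, each equal to $D$ with probability $1/(1+nD)$ and to $-1/n$ otherwise. As soon as a step $D$ occurs, continue instead with an independent copy of $DY$. Call the resulting martingale $X$, and let $q$ be the probability that a step $D$ occurs. Then
\begin{align*}
\E X^*_\infty&\geq1-q+q\big(D-1+D\,\E\max_jY_j\big),\\
\E\sqrt{[X]_\infty}&\leq n^{-1/2}+qD\,\E\sqrt{1+[Y]_\infty}.
\end{align*}
Let $D\to\infty$, so that $qD\to1$, and then let $n\to\infty$. We obtain $2+\E\max_jY_j\leq C\,\E\sqrt{1+[Y]_\infty}$. As $Y$ was arbitrary, $a\geq2$.
\end{proof}

\end{document}
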